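# The Bott–Samelson Theorem for Refocusing Wave Fronts via Sheaf Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that if a non-negative Legendrian isotopy in a cosphere bundle starts at a fiber and ends with its front inside a ball that misses the starting point, then the universal cover of the base is closed and its rational cohomology is generated by one element. Hence the Bott–Samelson–Bérard-Bergery theorem holds for the Cauchy surfaces of all refocusing globally hyperbolic spacetimes and for all $Y^x$-manifolds. This settles the case left open by Chernov–Kinlaw–Sadykov. For Reeb flows, including $Y^x$-manifolds and $C^0$-recurrent flows, we obtain the conclusion over the integers. The proofs use the sheaf quantization of a confined front, its limit in the interleaving distance, and the homology of the based loop space.

## 1. Introduction

### 1.1. Context and background

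This paper shows that the Bott–Samelson theorem survives when a wave front does not return exactly to a point, but only gathers in a ball.

Let $M$ be a complete connected Riemannian manifold of dimension at least $2$. Suppose that all unit speed geodesics from a point $x$ are back at $x$ at the same time $l>0$. By work of Bott [Bo], Samelson [Sa] and Bérard-Bergery [BB], $M$ is closed, $\pi_1(M)$ is finite, and $H^*(M;\mathbb Q)$ is generated by one element. Frauenfelder–Labrousse–Schlenk [FLS] extended this to Reeb flows on cosphere bundles, with an integral conclusion for the universal cover. Dahinden [Da] extended it to positive Legendrian isotopies. In all these results the wave comes back exactly to a fiber.

General relativity calls for an approximate version. Following Low [Lo], a spacetime is *refocusing at $p$* if $p$ has a neighborhood $V$ with the following property: for every neighborhood $U\subseteq V$ of $p$ there is a point $q\notin V$ such that all null geodesics through $q$ enter $U$. Refocusing is what prevents one from recovering the topology of a spacetime from its light rays. Low and Chernov–Rudyak [CR] showed that a Cauchy surface of a refocusing globally hyperbolic spacetime is closed and has finite fundamental group.

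Chernov–Kinlaw–Sadykov [CKS] introduced the Riemannian counterpart. A complete manifold is a *$Y^x$-manifold* if for every small $\epsilon>0$ there is $l>\epsilon$ such that all unit speed geodesics from $x$ are $\epsilon$-close to $x$ at time $l$. They proved the same two conclusions, which suffice in dimensions $2$ and $3$. The cohomological conclusion was left open in both settings. Bauermeister [Ba] has since treated other forms of refocusing. To our knowledge, it was not known whether even $S^2\times S^2$ can be a $Y^x$-manifold or the Cauchy surface of a refocusing spacetime.

The difficulty is that the hypothesis gives only $C^0$ information. The returning Legendrian can be very complicated, and there is no evident way to close the isotopy up to a loop. For the result over the integers, we take our method from the work of Asano–Ike–Kuo–Li on contact homeomorphisms [AIKL]. They observed that $C^0$ information still confines the *front* of a Legendrian, and that this is enough to control its sheaf quantization. The sheaf is locally constant away from the front, and it is close to a model sheaf in the interleaving distance. The absence of short Reeb chords then lets Hom-complexes pass to limits. We apply this to waves emitted from a point.

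### 1.2. Main results and applications

Throughout, $M$ is a connected manifold without boundary of dimension $n\ge2$, and $\pi\colon S^*M\to M$ is its cosphere bundle. The *front* of a Legendrian $\Lambda$ is $\pi(\Lambda)$. We write $\Lambda\preceq\Lambda'$ if there is a non-negative Legendrian isotopy from $\Lambda$ to $\Lambda'$. A *ball* is the interior of a smoothly embedded closed $n$-disc.

We say that $M$ is of *Bott–Samelson type over a ring $A$* if its universal cover $\widetilde M$ is closed and the $A$-algebra $H^*(\widetilde M;A)$ is generated by one element. For $A=\mathbb Q$, the deck group acts on the generator by signs, so $H^*(M;\mathbb Q)$ is then generated by one element too.

Our first result needs a single ball, of any size.

**Theorem 1.1.** *Suppose that $S^*_yM\preceq\Lambda$ and that the front of $\Lambda$ lies in a ball $B$ with $y\notin\overline B$. Then $M$ is of Bott–Samelson type over $\mathbb Q$.*

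**Theorem 1.2.** *Let $X$ be a globally hyperbolic spacetime of dimension at least $3$ which is refocusing at some point. Then its smooth spacelike Cauchy surfaces are of Bott–Samelson type over $\mathbb Q$.*

For Reeb flows we obtain integer coefficients.

**Theorem 1.3.** *Let $R_t$ be a complete Reeb flow on $S^*M$ and let $x,y\in M$. Suppose there are times $T_i\ge T_0>0$ such that the fronts $\pi(R_{T_i}S_y^*M)$ eventually lie in every neighborhood of $x$. Then $M$ is of Bott–Samelson type over $\mathbb Z$. In particular, this holds*

1. *for every $Y^x$-manifold;*
2. *if $M$ is closed and some Reeb flow on $S^*M$ satisfies $R_{T_i}\to\mathrm{id}$ uniformly for a sequence $T_i\to\infty$.*

**Remark 1.4.** The compact rank one symmetric spaces satisfy all these hypotheses. Theorem 1.3 contains the conclusion of [FLS] for exact returns to a fiber. In Theorems 1.1 and 1.2 we claim only rational coefficients; see Remark 3.4.

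We also obtain a $C^0$-stable form of the non-existence of positive loops. The geodesic flow shows that its constant is sharp.

**Corollary 1.5.** *Let $M$ be a closed Riemannian manifold which is not of Bott–Samelson type over $\mathbb Q$. Let $\varphi_t$, $t\in[0,1]$, be a contact isotopy of $S^*M$ starting at the identity, with Hamiltonian $H_t$ for the contact form of the metric. If $r=\max_v d(\pi\varphi_1(v),\pi(v))$ is less than the injectivity radius, then*
$$\int_0^1\min H_t\,dt\le r.$$

Two technical results lie behind these theorems. Fix a field $\Bbbk$ and write $\Omega M$ for the based loop space. The first result says that a region avoided by the front carries little loop homology.

**Theorem 1.6.** *Suppose that $S_y^*M\preceq\Lambda$. Let $N\ni y$ be a connected open set disjoint from the front of $\Lambda$. Then $N$ is relatively compact, and $H_*(\Omega_yN;\Bbbk)\to H_*(\Omega_yM;\Bbbk)$ has finite-dimensional image.*

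For Theorem 1.3 we collapse the front to a point and take the limit of the sheaves. The second result turns this limit into a periodicity of loop homology. As in [FLS, Da], a theorem of McCleary then finishes the proof.

**Theorem 1.7.** *Let $M$ be closed and simply connected with $n\ge3$. Let $G$ be a sheaf with $\mathrm{SS}^\infty(G)\subseteq S_x^*M$ such that*

1. *the stalks of $G$ on $M\setminus\{x\}$ are non-zero and of finite total dimension;*
2. *$\mathrm{Hom}(G,G)\simeq\Bbbk$;*
3. *$G$ is at finite interleaving distance from the skyscraper sheaf $\Bbbk_x$.*

*Then the Betti numbers of $\Omega M$ over $\Bbbk$ are eventually periodic.*

## 2. Sheaves and the Interleaving Distance

### 2.1. Quantization of Legendrian isotopies

Let $\mathrm{Sh}(M)$ be the derived $\infty$-category of sheaves of $\Bbbk$-vector spaces. We write $\mathrm{Hom}$ for the derived Hom-complex and $\mathrm{Ext}^i$ for its cohomology. The microsupport at infinity of $F$ is $\mathrm{SS}^\infty(F)\subseteq S^*M$, as in [KS]. It is empty exactly when $F$ lies in the subcategory $\mathrm{Loc}(M)$ of locally constant objects.

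An isotopy of closed Legendrians $\Lambda_t$, $t\in I$, has a Legendrian *movie* in $S^*(M\times I)$. The movie contains no covector that vanishes on $TM$.

**Theorem 2.1** ([GKS, §§3–4], [Ku, §3]). *Let $\Lambda_t$, $t\in[0,1]$, be an isotopy of closed Legendrians.*

1. *Restriction to time $t$ is an equivalence from sheaves microsupported on the movie to sheaves microsupported on $\Lambda_t$. Thus a sheaf $F_0$ with $\mathrm{SS}^\infty(F_0)\subseteq\Lambda_0$ has a unique transport $F_t$. It is bounded and compactly supported if $F_0$ is.*
2. *If the isotopy is non-negative and $F_0$ is compactly supported, there is a continuation morphism $F_0\to F_1$. For every $L\in\mathrm{Loc}(M)$ it induces isomorphisms*
$$\mathrm{Hom}(F_1,L)\simeq\mathrm{Hom}(F_0,L),\qquad \mathrm{Hom}(L,F_0)\simeq\mathrm{Hom}(L,F_1).$$

**Lemma 2.2.** *Let $F$ be the transport of $\Bbbk_y$ along an isotopy from $S_y^*M$ to $\Lambda$. On $M\setminus\pi(\Lambda)$ it is locally constant, with stalks of finite total dimension.*

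*Proof.* Local constancy follows from $\mathrm{SS}^\infty(F)\subseteq\Lambda$. Let $\mathcal F$ be the whole family of transports. Verdier duality $\mathbb D$ acts on microsupports by the antipodal map. It commutes up to shift with restriction to time slices, because these are non-characteristic. So $\mathcal F\to\mathbb D\mathbb D\mathcal F$ is a morphism of sheaves microsupported on the movie. It is invertible at time $0$, hence invertible by Theorem 2.1(1).

At a point off the front, this morphism is the biduality map of the stalk of $F$. Each cohomology group of the stalk is therefore finite-dimensional, and $F$ is bounded. ∎

### 2.2. The universal local system

Taking the stalk at $y$ identifies $\mathrm{Loc}(M)$ with the category of modules over $C_*(\Omega_yM;\Bbbk)$. The inclusion $\mathrm{Loc}(M)\subseteq\mathrm{Sh}(M)$ has a left adjoint $W$; see [Ku]. Put $\mathcal U=W(\Bbbk_y)$ and let $u\colon\Bbbk_y\to\mathcal U$ be the unit. Up to isomorphism, $\mathcal U$ does not depend on $y$.

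If $L$ is locally constant near $y$, a local orientation gives
$$\mathrm{Hom}(\Bbbk_y,L)\simeq L_y[-n].\tag{2.1}$$
It follows that $\mathcal U$ is the free module $C_*(\Omega_yM)[n]$. In particular, $H^*(\mathcal U_y)$ is free of rank one over $H_*(\Omega_yM)$, generated by the class corresponding to $u$. The stalks of $\mathcal U$ lie in degrees $\le-n$, so
$$\mathrm{Ext}^i(\mathcal U,\Bbbk_x)=0\quad\text{for all }x\in M\text{ and }i<n.\tag{2.2}$$

### 2.3. The interleaving distance

In this subsection $M$ is closed and $R_t$ is the Reeb flow of a contact form $\alpha$. By [GKS], the flow acts on $\mathrm{Sh}(M)$ by equivalences, also denoted $R_t$. There are natural continuation morphisms $R_sF\to R_tF$ for $s\le t$, and they have the property in Theorem 2.1(2).

Two sheaves $F,G$ are *$(a,b)$-interleaved* if there are morphisms $F\to R_aG$ and $G\to R_bF$ whose two composites are continuation morphisms. The distance $d(F,G)$ is the infimum of $a+b$. The definition immediately gives
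$$d(F,G)<\infty\ \Longrightarrow\ WF\simeq WG\ \text{ and }\ \mathrm{Hom}(L,F)\simeq\mathrm{Hom}(L,G)\ \text{ for }L\in\mathrm{Loc}(M).\tag{2.3}$$

We use the following results in the form given in [AIKL, §2 and Theorem 3.2].

**Theorem 2.3.**

1. ([AIKL]) *If $K$ quantizes the time-one map of a contact isotopy with Hamiltonian $H_t$, then $d(F,KF)\le2\int_0^1\max|H_t|\,dt$.*
2. ([GV], [AI]) *Every Cauchy sequence $F_j$ has a limit $G$, and*
$$\mathrm{SS}^\infty(G)\subseteq\bigcap\nolimits_m\overline{\bigcup\nolimits_{j\ge m}\mathrm{SS}^\infty(F_j)}.$$
3. ([Ku]) *Suppose that $\mathrm{SS}^\infty(E)\cap R_t\,\mathrm{SS}^\infty(F)=\varnothing$ for $0<t\le\delta$. Then $\mathrm{Hom}(E,R_sF)\to\mathrm{Hom}(E,R_tF)$ is an isomorphism for $0\le s\le t\le\delta$.*

The isotopy generated by a vector field $X_t$ on $M$ lifts to a contact isotopy with $|H_t|\le C|X_t|$, where $C$ depends only on $\alpha$ and a metric. Its quantization is push-forward. By (1), any two skyscrapers $\Bbbk_x$ and $\Bbbk_y$ are at finite distance.

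## 3. Confined Fronts and Loop Spaces

Here we prove Theorem 1.6 and derive from it the results with rational coefficients.

### 3.1. Loop homology away from the front

**Theorem 3.1** (Theorem 1.6). *Let $F$ be the transport of $\Bbbk_y$ along a non-negative isotopy from $S_y^*M$ to $\Lambda$. Let $N\ni y$ be connected, open and disjoint from $\pi(\Lambda)$. Then $F_y\neq0$, the set $N$ is relatively compact, and $H_*(\Omega_yN)\to H_*(\Omega_yM)$ has finite-dimensional image.*

*Proof.* By Theorem 2.1(2), the unit $u$ factors as
$$\Bbbk_y\longrightarrow F\xrightarrow{\ f\ }\mathcal U.$$
Over $N$, the map $f$ is a morphism of local systems. Hence
$$f_y\colon H^*(F_y)\to H^*(\mathcal U_y)$$
is linear over $H_*(\Omega_yN)$. By (2.1), its image contains the free generator of $H^*(\mathcal U_y)$. It therefore contains the orbit of this generator under $H_*(\Omega_yN)$.

That orbit is a copy of the image of $H_*(\Omega_yN)\to H_*(\Omega_yM)$. It is finite-dimensional by Lemma 2.2.

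We also see that $F_y\ne0$. Since $F$ is locally constant on the connected set $N$, its support contains $N$. This support is compact. ∎

### 3.2. Rational cohomology

The next lemma is a weak form of the theorem of Halperin–Lemaire [HL] on inertness of the top cell. We give a direct proof, using standard facts from [FHT].

**Lemma 3.2.** *Let $M$ be closed and simply connected, and let $N$ be the complement of the closure of a ball. If $H_*(\Omega N;\mathbb Q)\to H_*(\Omega M;\mathbb Q)$ has finite-dimensional image, then $H^*(M;\mathbb Q)$ is generated by one element.*

*Proof.* Let $j\le n-1$ be odd. By general position, every class in $\pi_j(M)$ comes from $N$. A rationally non-zero class would give a non-zero primitive element of even degree in $H_*(\Omega M;\mathbb Q)$. By the Milnor–Moore and Poincaré–Birkhoff–Witt theorems, all its powers would be non-zero. They would all lie in the image of $H_*(\Omega N;\mathbb Q)$, contrary to the hypothesis. Thus $\pi_j(M)\otimes\mathbb Q=0$.

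So the generators of degree $\le n-1$ in the minimal model of $M$ all have even degree. They generate a polynomial algebra $P$, and the differential vanishes on $P$ by parity. The map $P\to H^*(M;\mathbb Q)$ is then bijective in degrees $\le n-1$ and injective in degree $n$.

If $P=\mathbb Q$, then $M$ is a rational homology sphere. Otherwise Poincaré duality shows that $P^n\ne0$, so $P^n=H^n(M;\mathbb Q)$ is spanned by a single monomial $\mu$. Poincaré duality also shows that every monomial of degree less than $n$ divides $\mu$.

Suppose that $a,b$ are distinct generators of $P$ with $\deg a\le\deg b$. Then $b$ divides $\mu$, and $a\mu/b$ is a monomial of degree at most $n$. It contains $a$ to a higher power than $\mu$ does, so it neither divides nor equals $\mu$. This is a contradiction. Hence $P$ has one generator. ∎

**Theorem 3.3** (Theorem 1.1). *If $S_y^*M\preceq\Lambda$ and $\pi(\Lambda)$ lies in a ball $B$ with $y\notin\overline B$, then $M$ is of Bott–Samelson type over $\mathbb Q$.*

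*Proof.* Lift the isotopy to $S^*\widetilde M$, starting from the fiber over a lift $\tilde y$ of $y$. Since $n\ge2$, the final front is connected. It therefore lies in one lift $\widetilde B$ of $B$.

The complement $N$ of the closure of $\widetilde B$ is connected and contains $\tilde y$. By Theorem 3.1 it is relatively compact, so $\widetilde M$ is closed. Theorem 3.1 with $\Bbbk=\mathbb Q$ and Lemma 3.2 now give the result. ∎

**Remark 3.4.** Theorem 3.1 holds over every field. A mod $p$ version of Lemma 3.2 would therefore give integer coefficients in Theorem 3.3; see [FT] for inertness in positive characteristic. We do not use such a version.

### 3.3. Spacetimes and contact isotopies

Let $X$ be globally hyperbolic. By [BS] we can write $X=M\times\mathbb R$, with spacelike Cauchy slices and timelike vertical lines. We identify $M$ with $M\times\{0\}$.

We recall the following from [CN]. Intersection with $M$ identifies the space of light rays with $S^*M$. The rays through a point $q$ form a Legendrian sphere $\mathfrak S_q$, the *sky* of $q$. For $y\in M$ we have $\mathfrak S_y=S_y^*M$. The skies along a timelike curve form a non-negative or a non-positive isotopy, according to its time direction.

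**Theorem 3.5** (Theorem 1.2). *If $\dim X\ge3$ and $X$ is refocusing at $p$, then $M$ is of Bott–Samelson type over $\mathbb Q$.*

*Proof.* All smooth spacelike Cauchy surfaces are diffeomorphic, so we may assume $p\in M$. Let $V$ be as in the definition of refocusing. For $q\in X$, let $I(q)$ be the set of points of $M$ which are equal or chronologically related to $q$.

We first claim that there is a ball $B\subseteq M$ around $p$ such that $I(q)\subseteq\overline B$ implies $q\in V$. Otherwise there are points $q_i=(x_i,t_i)\notin V$ whose sets $I(q_i)$ shrink to $p$. Since $x_i\in I(q_i)$, we have $x_i\to p$. After passing to a subsequence and possibly reversing time, we may assume $t_i>\delta$ for some $\delta>0$.

Choose $z\in M\setminus\{p\}$ in the chronological past of $(p,\delta)$. The chronological future of $z$ is open, so it contains $(x_i,\delta)$ for large $i$. It then contains $q_i$, and so $z\in I(q_i)$ for all large $i$. This contradiction proves the claim.

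Null geodesics are transverse to $M$, and the null directions at $p$ form a compact set. So there is a neighborhood $U\subseteq V$ of $p$ such that every null geodesic entering $U$ meets $M$ inside $B$. Refocusing now provides a point $q\notin V$ with $\pi(\mathfrak S_q)\subseteq B$. By the claim, there is $y\in I(q)\setminus\overline B$.

A timelike curve from $y$ to $q$ gives a non-negative or non-positive isotopy from $S^*_yM$ to $\mathfrak S_q$. In the second case we apply the antipodal map of $S^*M$, which reverses the co-orientation and preserves fibers and fronts. Theorem 3.3 applies in either case. ∎

*Proof of Corollary 1.5.* Let $R_t$ be the geodesic flow, and suppose that the inequality fails. Choose a smooth function $a_t\le\min H_t$ such that $A(t)=\int_0^ta_s\,ds$ satisfies $A:=A(1)>r$.

The isotopy $R_{-A(t)}\varphi_t$ has Hamiltonian $(H_t-a_t)\circ R_{A(t)}\ge0$. Hence $R_AS_x^*M\preceq\varphi_1S_x^*M$ for every $x$.

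Fix $x$, and choose $y$ such that $d(x,y)$ is greater than $r$ and less than both $A$ and the injectivity radius. Let $y_s$, $s\in[0,A]$, be a path from $y$ to $x$ of speed at most $1$. The isotopy $R_sS^*_{y_s}M$ is non-negative, so $S_y^*M\preceq\varphi_1S_x^*M$.

The front of $\varphi_1S_x^*M$ lies in a metric ball about $x$ whose closure misses $y$. This contradicts Theorem 3.3. ∎

## 4. Limits of Refocusing Sheaves

We now turn to integer coefficients. We first prove Theorem 1.7, and then construct the sheaf $G$ as a limit.

### 4.1. Periodicity of loop homology

**Lemma 4.1.** *Let $Q$ be an object of a $\Bbbk$-linear triangulated category, with $\mathrm{Ext}^{<0}(Q,Q)=0$, $\mathrm{Ext}^0(Q,Q)=\Bbbk$ and $\mathrm{Ext}^1(Q,Q)=0$. Let $Y$ lie in the triangulated subcategory generated by $Q$. If $\mathrm{Ext}^{<0}(Y,Y)=0$ and $\mathrm{Ext}^0(Y,Y)=\Bbbk$, then $Y\simeq Q[d]$ for some $d\in\mathbb Z$.*

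*Proof.* The finite direct sums of copies of $Q$ form a semisimple abelian subcategory which is closed under extensions. By [BBD, §1.3], it is the heart of a bounded t-structure on the subcategory generated by $Q$.

Let $a\le b$ be the lowest and highest degrees in which $Y$ has cohomology. Choose a non-zero map $H^b(Y)\to H^a(Y)$. The composite
$$Y\to H^b(Y)[-b]\to H^a(Y)[-b]\to Y[a-b]$$
is non-zero on $H^b$, so $a=b$. Thus $Y$ is a shift of some $Q^{\oplus m}$, and $\mathrm{Ext}^0(Y,Y)=\Bbbk$ forces $m=1$. ∎

**Theorem 4.2** (Theorem 1.7). *Under the hypotheses of Theorem 1.7, there is $d\neq0$ such that $\dim H_i(\Omega M)=\dim H_{i-d}(\Omega M)$ for all large $i$.*

*Proof.* By (2.3), we have $WG\simeq\mathcal U$, and $\mathrm{Hom}(L,G)\simeq\mathrm{Hom}(L,\Bbbk_x)$ for $L\in\mathrm{Loc}(M)$. In particular, $\Gamma(M;G)\simeq\Bbbk$.

First we show that $G$ lies in the triangulated subcategory generated by $\Bbbk_M$ and $\Bbbk_x$. Let $j\colon M\setminus\{x\}\to M$ be the inclusion. Its source is simply connected because $n\ge3$. So $j^*G$ is a finite iterated extension of shifts of the constant sheaf. The push-forward of the constant sheaf under $j$ is the cone of a map $\Bbbk_x[-n]\to\Bbbk_M$. Hence $j_*j^*G$ lies in the subcategory.

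The fiber of $G\to j_*j^*G$ is supported at $x$. It has finite total dimension, since both terms have finite-dimensional global cohomology. So $G$ lies in the subcategory too.

Next, define an exact functor $P$ by the fiber sequence
$$PE\to E\to WE,$$
and put $Q=P\Bbbk_x$. The functor $P$ kills $\Bbbk_M$, so $PG$ lies in the triangulated subcategory generated by $Q$.

By adjunction, $\mathrm{Hom}(PE,L)=0$ for $L\in\mathrm{Loc}(M)$. Therefore $\mathrm{Hom}(PE,PE)\simeq\mathrm{Hom}(PE,E)$, and there is a fiber sequence
$$\mathrm{Hom}(WE,E)\to\mathrm{Hom}(E,E)\to\mathrm{Hom}(PE,PE).$$
For both $E=\Bbbk_x$ and $E=G$, the middle term is $\Bbbk$ and the first term is $\mathrm{Hom}(\mathcal U,\Bbbk_x)$. By (2.2), in the range $i\le n-2$ the group $\mathrm{Ext}^i(PE,PE)$ is $\Bbbk$ for $i=0$ and zero otherwise. Since $n\ge3$, Lemma 4.1 gives $PG\simeq Q[d]$ for some $d$.

At a point $z\ne x$ we have $Q_z\simeq\mathcal U_z[-1]$. We thus obtain a fiber sequence
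$$G_z\to\mathcal U_z\to\mathcal U_z[d].$$
As $G_z$ has finite total dimension, the asserted equality of Betti numbers holds.

It remains to exclude $d=0$. In that case $G$ is the cone of a morphism $f\colon\mathcal U[-1]\to Q$. Apply $\mathrm{Hom}(\mathcal U,-)$ to $Q\to\Bbbk_x\to\mathcal U$. By (2.2),
$$\mathrm{Ext}^1(\mathcal U,Q)\cong\mathrm{Ext}^0(\mathcal U,\mathcal U)=H_0(\Omega M)=\Bbbk.$$
So $f$ is a scalar multiple of the connecting morphism, whose cone is $\Bbbk_x$.

If $f\ne0$, then $G\simeq\Bbbk_x$, contrary to hypothesis (1). If $f=0$, then $G\simeq Q\oplus\mathcal U$ with both summands non-zero, contrary to hypothesis (2). ∎

### 4.2. Collapsing the front

In the setting of Theorem 1.3, put $\Lambda_i=R_{T_i}S_y^*M$. There is a point $z\ne x$ such that
$$S_z^*M\preceq\Lambda_i\quad\text{for all }i.\tag{4.1}$$
To see this, take $z\ne x$ close to $y$, and let $z_t$, $t\in[0,T_0]$, be a slow path from $z$ to $y$. The isotopy $R_tS^*_{z_t}M$ is positive, because positivity is a $C^1$-open condition. Then continue along the flow. The family $R_t\Bbbk_{z_t}$ shows that this isotopy transports $\Bbbk_z$ to $R_{T_i}\Bbbk_y$.

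**Proposition 4.3.** *In the setting of Theorem 1.3, assume that $M$ is closed. Then there is a sheaf $G$ with $\mathrm{SS}^\infty(G)\subseteq S_x^*M$ satisfying conditions (1)–(3) of Theorem 1.7.*

*Proof.* Fix a chart centered at $x$, and write $B_\epsilon$ for the coordinate ball of radius $\epsilon$. Choose $\delta>0$ such that the following hold for all small $\epsilon$:

- neither $S_x^*M$ nor $S_y^*M$ has a Reeb chord of length in $(0,\delta]$;
- $R_t(\pi^{-1}\overline B_\epsilon)\cap S_z^*M=\varnothing$ for $0\le t\le\delta$.

The flow carries the chords of $S_y^*M$ bijectively to those of $\Lambda_i$. So no $\Lambda_i$ has a chord of length in $(0,\delta]$.

Given a small $\epsilon$, choose $i$ with $\pi(\Lambda_i)\subseteq B_\epsilon$, and put $F=R_{T_i}\Bbbk_y$. Since $R_{T_i}$ is an equivalence, $\mathrm{Hom}(F,F)\simeq\Bbbk$. By (4.1), Lemma 2.2 and Theorem 3.1, the stalk $F_z$ is non-zero and of finite total dimension.

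Let $\chi\colon[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to $1$ on $[0,\epsilon]$ and to $0$ on $[2\epsilon,\infty)$. For $0\le s<1$, define a diffeomorphism of $M$ in the chart by
$$\rho_s(v)=(1-s\chi(|v|))\,v,$$
and by the identity elsewhere. This isotopy has speed at most $2\epsilon$ in the chart. Theorem 2.3(1) gives
$$d(\rho_{s*}F,\rho_{s'*}F)\le C\epsilon|s-s'|,$$
where $C$ is independent of $\epsilon$ and $i$.

By Theorem 2.3(2), the sheaves $\rho_{s*}F$ have a limit $G$ as $s\to1$, with $d(F,G)\le C\epsilon$. Their fronts lie in $B_{(1-s)\epsilon}$, so $\mathrm{SS}^\infty(G)\subseteq S_x^*M$. Condition (3) holds because $F$ is at finite distance from $\Bbbk_y$.

Now fix $\epsilon$ with $C\epsilon<\eta:=\delta/6$. Then $F$ and $G$ are $(\eta,\eta)$-interleaved. Put
$$E_G(t)=\mathrm{Ext}^*(G,R_tG),\qquad E_F(t)=\mathrm{Ext}^*(F,R_tF).$$
By Theorem 2.3(3) and the choice of $\delta$, the continuation maps of both families are isomorphisms for $t\in[0,\delta]$. Composing on both sides with the interleaving morphisms gives maps
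$$E_G(0)\to E_F(2\eta)\to E_G(4\eta)\to E_F(6\eta).$$
The composite of any two consecutive maps is a continuation map, hence bijective. So the middle map is bijective, and
$$E_G(0)\cong E_G(4\eta)\cong E_F(2\eta)\cong E_F(0)=\Bbbk.$$
This is condition (2).

The same argument applies to $\mathrm{Ext}^*(\Bbbk_z,R_tG)$ and $\mathrm{Ext}^*(\Bbbk_z,R_tF)$, which are also constant on $[0,\delta]$. With (2.1), it gives $H^*(G_z)\cong H^*(F_z)$. Since $G$ is locally constant on the connected set $M\setminus\{x\}$, condition (1) follows. ∎

**Theorem 4.4** (Theorem 1.3). *If the fronts of $R_{T_i}S_y^*M$ converge to a point and $T_i\ge T_0>0$, then $M$ is of Bott–Samelson type over $\mathbb Z$.*

*Proof.* By (4.1) and Theorem 3.3, the cover $\widetilde M$ is closed. Lift the flow and the point $y$ to $\widetilde M$. The lifted fronts are connected, so a subsequence of them converges to one of the finitely many lifts of $x$. We may therefore assume that $M$ is closed and simply connected. If $n=2$, then $M=S^2$, so let $n\ge3$.

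Let $p$ be a prime. By Proposition 4.3 and Theorem 4.2, the mod $p$ Betti numbers of $\Omega M$ are bounded. McCleary [Mc] proved that, for a simply connected finite complex, these numbers are unbounded whenever the mod $p$ cohomology needs at least two algebra generators. Hence $H^*(M;\mathbb F_p)$ is generated by one element, of degree at least $2$.

In particular, $H^*(M;\mathbb F_p)$ is never non-zero in two consecutive degrees. As this holds for every $p$, the group $H^*(M;\mathbb Z)$ is torsion-free. So the degree $e$ of the generator does not depend on $p$. Let $a$ generate $H^e(M;\mathbb Z)$. Its powers span the cohomology modulo every prime, so they span $H^*(M;\mathbb Z)$.

For statement (1) of Theorem 1.3, take the geodesic flow and $y=x$. When $\epsilon$ is less than the injectivity radius at $x$, a time $l>\epsilon$ as in the definition of a $Y^x$-manifold is at least that radius. So the times are bounded away from zero. For statement (2), take any $y=x$. ∎
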